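\documentclass[11pt,reqno]{amsart}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\gb{\mathfrak{b}}
\newcommand\bR{\mathbb{R}}
\newcommand\bL{\mathbb{L}}
\newcommand\bW{\mathbb{W}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cP{\mathcal{P}}
\newcommand\cL{\mathcal{L}}
\newcommand\loc{\mathrm{loc}}
\newcommand\dv{\operatorname{div}}

\begin{document}

\title[SPDEs with growing leading coefficients]
{On the exact admissible growth of the leading coefficients
of divergence form SPDEs in spaces without weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

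\begin{abstract}
We determine how fast the measurable leading coefficients of a
nondegenerate divergence form SPDE in $\bR^{d}$, $d\geq2$, may grow if
the Cauchy problem is to be uniquely solvable in $W^{1}_{2}$ without
weights. The answer consists of three necessary and sufficient integral
tests. The critical power of $|x|$ is $1$ for predictable coefficients
and $2$ for nonrandom ones. For nonrandom time independent coefficients
it is $2(d-2)/(d-3)$ if $d\geq4$, exponential growth is admissible if
$d=3$, and there is no restriction if $d=2$. We also show that the
critical power for the essential self-adjointness of $D_{i}a^{ij}D_{j}$
with $a\geq I$ is $2d/(d-1)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about parabolic SPDEs in divergence form whose leading
coefficients are measurable and bounded from below, but not from above.
We ask how fast they may grow if the Cauchy problem is to remain uniquely
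solvable in the ordinary Sobolev space $W^{1}_{2}=W^{1}_{2}(\bR^{d})$,
$d\geq2$. To describe the answer, take the model equation
\begin{equation}\label{model}
du_{t}=D_{i}(a^{ij}_{t}D_{j}u_{t})\,dt+\sigma^{ik}_{t}D_{i}u_{t}\,dw^{k}_{t},
\end{equation}
where $D_{i}=\partial/\partial x^{i}$ and repeated indices are summed.
Suppose that
$$
a-\tfrac12\sigma\sigma^{*}\geq I,\qquad |a_{t}(x)|\leq M(|x|),
$$
with a nondecreasing $M$. For square integrable initial data a solution
always exists. It is unique for every equation of a given class
{\em if and only if\/} $M$ passes the following test.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l|l}
the symmetric matrix $a$ is & test & if $M\sim r^{p}$\\ \hline
predictable & $\int^{\infty}M^{-1}dr=\infty$ & $p\leq1$\\
nonrandom & $\int^{\infty}M^{-1/2}dr=\infty$ & $p\leq2$\\
a function of $x$ only, $d\geq4$ &
$\int^{\infty}M^{-\frac{d-3}{2d-4}}dr=\infty$ & $p\leq\frac{2(d-2)}{d-3}$\\
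a function of $x$ only, $d=3$ & $\int^{\infty}(\ln M)^{-1}dr=\infty$ & any $p$\\
a function of $x$ only, $d=2$ & none & any $p$
\end{tabular}
\end{center}

The first two lines show an effect that is absent from the
$\cL_{2}$-theory with bounded coefficients. If
$a=I+\frac12\sigma\sigma^{*}$, then a nonrandom $\sigma$ may grow like
$|x|$, whereas a predictable one may only grow like $|x|^{1/2}$. As far as
we know, the last three lines are new even for elliptic equations. So is
the following companion result. The operator $D_{i}a^{ij}D_{j}$ is
essentially self-adjoint on $C^{\infty}_{0}$ for all smooth symmetric $a$
with $I\leq a\leq N(1+|x|)^{p}I$ if and only if
$$
p\leq 2d/(d-1).
$$

Our starting point is the paper \cite{Kr1} by Krylov. Motivated by
filtering theory, he showed that linearly growing lower-order coefficients
do not force one to introduce weights. The coefficients $a$ and $\sigma$
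are bounded in \cite{Kr1}, and $a$ is bounded in its
$W^{1}_{p}$-continuation \cite{Kr2}. Otherwise SPDEs with growing
coefficients have mostly been studied in weighted spaces; see \cite{CV},
\cite{GK}, and the recent paper \cite{SZY}. Our sufficient conditions allow
linearly growing lower-order terms under the oscillation condition used in
the introduction of \cite{Kr1}. We do not treat the local singularities
of these terms that are also allowed there.

For elliptic operators the question has a long history. The classical
sufficient condition for essential self-adjointness is
$\int^{\infty}M^{-1/2}dr=\infty$. It guarantees completeness of the metric
$a^{-1}$ and goes back to Gaffney \cite{Ga} and Ikebe and Kato \cite{IK}.
Ural'tseva \cite{Ur} and Laptev \cite{La} showed by examples with $d\geq3$
that some restriction is needed. For later work on self-adjointness and on
Markov uniqueness see \cite{BMS}, \cite{Da}, \cite{Eb}, \cite{RS}. The
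growth condition just mentioned makes no use of a lower bound on $a$. We
find that under the bound $a\geq I$ it is exact for nonrandom time
dependent coefficients, too restrictive for time independent ones, and
insufficient for random ones.

Uniqueness is proved by means of cut-off functions fitted to the solution.
If $a$ is nonrandom we work with $E|u_{t}|$, which is a subsolution by a
version of Kato's inequality. In the time independent case we combine
optimal radial cut-off functions with embedding theorems on spheres. This
idea is due to Bella and Sch\"affner \cite{BS1}, who used it in local
regularity theory. The first part of Lemma \ref{liouville} rests on a
variant of their $\cL_{\infty}$--$\cL_{2}$ estimate with optimal
dependence on the ellipticity ratio \cite{BS2}. Thin conducting tubes,
which we use in one of the examples, are a familiar source of
counterexamples (cf.\ \cite{FSS}). The example with random coefficients
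comes from a simple observation. A rotation through $\pi$ and a rotation
through $-\pi$ give the same result, so a predictable noise coefficient
can move a solution in a prescribed direction whichever way the Wiener
process goes.

Section \ref{setting} sets up the problem, and Section \ref{results}
states three theorems, on existence, uniqueness, and nonuniqueness.
Section \ref{tools} collects the tools. The theorems are proved in
Sections \ref{exist}, \ref{uniq}, and \ref{sharp}, respectively.

\section{Setting of the problem}\label{setting}

Fix $d\geq2$ and a complete probability space $(\Omega,\cF,P)$ with a
filtration $\{\cF_{t}\}$ satisfying the usual conditions. Let $\cP$ be the
predictable $\sigma$-field and $w^{1}_{t},w^{2}_{t},\dots$ independent
$\{\cF_{t}\}$-Wiener processes. We write $\|\cdot\|$ and $(\cdot,\cdot)$
for the norm and the scalar product in $\cL_{2}=\cL_{2}(\bR^{d})$, also
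for vector-valued functions, and $B_{R}=\{|x|<R\}$. For $T\leq\infty$ put
$$
\bL_{2}(T)=\cL_{2}(\Omega\times(0,T),\cP,\cL_{2}),\quad
\bW^{1}_{2}(T)=\cL_{2}(\Omega\times(0,T),\cP,W^{1}_{2}).
$$
We omit $T$ if $T=\infty$. The equation under study is
\begin{equation}\label{eq}
du_{t}=(L_{t}u_{t}-\lambda u_{t}+D_{i}f^{i}_{t}+f^{0}_{t})\,dt
+(\Lambda^{k}_{t}u_{t}+g^{k}_{t})\,dw^{k}_{t},
\end{equation}
where $\lambda\in\bR$, $f^{j}\in\bL_{2}$, $g=(g^{k})\in\bL_{2}$ is
$\ell_{2}$-valued, and
$$
L_{t}u=D_{i}(a^{ij}_{t}D_{j}u+\gb^{i}_{t}u)+b^{i}_{t}D_{i}u-c_{t}u,\quad
\Lambda^{k}_{t}u=\sigma^{ik}_{t}D_{i}u+\nu^{k}_{t}u .
$$
Set $\alpha^{ij}=\frac12(\sigma^{i\cdot},\sigma^{j\cdot})_{\ell_{2}}$ and
$h^{i}=(\sigma^{i\cdot},\nu)_{\ell_{2}}$. By $|a|$ we mean the operator
norm, and $aDu$ is the vector with components $a^{ij}D_{j}u$.

Throughout the paper $\delta,K>0$ are constants,
$M:[0,\infty)\to[3,\infty)$ is a nondecreasing function, and the following
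assumption is in force.

\begin{assumption}\label{ass}
The coefficients are real valued and $\cP\otimes\cB(\bR^{d})$-measurable.
For all values of the arguments:

(i) $(a^{ij}-\alpha^{ij})\xi^{i}\xi^{j}\geq\delta|\xi|^{2}$ and
$|a_{t}(x)|\leq M(|x|)$;

(ii) $|\nu|_{\ell_{2}}\leq K$, $c\geq0$, and $c$ is bounded on
$\Omega\times[0,\infty)\times B_{R}$ for each $R$;

(iii) each of the vector fields $F=\gb,b,h$ satisfies
\begin{equation}\label{osc}
|F_{t}(0)|\leq K,\qquad |F_{t}(x)-F_{t}(y)|\leq K\quad\text{if }|x-y|\leq1.
\end{equation}
\end{assumption}

All coefficients are thus bounded when $x$ is restricted to a ball. After
enlarging $K$, the condition on $h$ holds automatically if $\sigma$ is
bounded or $\nu=0$.

\begin{definition}
Let $T<\infty$ and $u_{0}\in\cL_{2}(\Omega,\cF_{0},\cL_{2})$. A
$\cP\otimes\cB(\bR^{d})$-measurable function $u$ is a {\em solution\/} of
\eqref{eq} on $(0,T)$ with initial data $u_{0}$ if
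$\int_{0}^{T}\|u_{t}\|^{2}_{W^{1}_{2}(B_{R})}dt<\infty$ (a.s.) for each
$R$, and for each $\phi\in C^{\infty}_{0}$ and almost all $(\omega,t)$
\begin{multline}\label{weak}
(u_{t},\phi)=(u_{0},\phi)+\int_{0}^{t}(\Lambda^{k}_{s}u_{s}+g^{k}_{s},\phi)\,dw^{k}_{s}\\
+\int_{0}^{t}\big[(b^{i}_{s}D_{i}u_{s}-(c_{s}+\lambda)u_{s}+f^{0}_{s},\phi)
-(a^{ij}_{s}D_{j}u_{s}+\gb^{i}_{s}u_{s}+f^{i}_{s},D_{i}\phi)\big]ds.
\end{multline}
It is an {\em $\cL_{2}$-solution\/} if
$\int_{0}^{T}\|u_{t}\|^{2}dt<\infty$ (a.s.), and a
{\em $W^{1}_{2}$-solution\/} if
$\int_{0}^{T}\|u_{t}\|^{2}_{W^{1}_{2}}dt<\infty$ (a.s.).
\end{definition}

For $\zeta\in C^{\infty}_{0}$ the process $\zeta u_{t}$ has a continuous
$\cL_{2}$-valued modification (Theorem 3.1 of \cite{KR}), and we always use
it. Multiplying $u_{t}$ by an exponential function of $t$ changes
$\lambda$, so uniqueness on $(0,T)$ does not depend on $\lambda$.

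We call the equation {\em of type\/} (N) if $a$ is symmetric and $a,\gb,b$
are nonrandom. We call it {\em of type\/} (S) if, in addition, $a,\gb,b$
are independent of $t$. In both cases $\sigma,\nu,c$ may be random.

\section{Main results}\label{results}

Existence requires no restriction on $M$.

\begin{theorem}\label{th-exist}
There are $N$ and $\lambda_{0}\geq1$, depending only on $d,\delta,K$, such
that the following holds for $\lambda\geq\lambda_{0}$.

(i) Let $u_{0}\in\cL_{2}(\Omega,\cF_{0},\cL_{2})$ and
$\hat f^{i}:=f^{i}-(\sigma^{i\cdot},g)_{\ell_{2}}\in\bL_{2}$,
$i=1,\dots,d$. Then there is $u\in\bW^{1}_{2}$ which solves \eqref{eq}
with initial data $u_{0}$ on every $(0,T)$ and satisfies
\begin{multline}\label{est}
\|u\sqrt{\lambda+c}\|^{2}_{\bL_{2}}+\|Du\|^{2}_{\bL_{2}}\\
\leq N\Big(\sum_{i=1}^{d}\|\hat f^{i}\|^{2}_{\bL_{2}}+\|g\|^{2}_{\bL_{2}}
+\lambda^{-1}\|f^{0}\|^{2}_{\bL_{2}}+E\|u_{0}\|^{2}\Big).
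\end{multline}

(ii) Let $\sigma=\nu=0$, let the other coefficients depend only on $x$,
and let $f^{j}\in\cL_{2}$. Then the equation
\begin{equation}\label{ell}
Lu-\lambda u=D_{i}f^{i}+f^{0}
\end{equation}
has a solution $u\in W^{1}_{2}$ with
$\lambda\|u\|^{2}+\|Du\|^{2}\leq
N(\sum_{i\geq1}\|f^{i}\|^{2}+\lambda^{-1}\|f^{0}\|^{2})$.
\end{theorem}

Uniqueness is governed by four conditions:
\begin{gather}
\int_{1}^{\infty}M^{-1}(r)\,dr=\infty,\label{C1}\\
\int_{1}^{\infty}M^{-1/2}(r)\,dr=\infty,\label{C2}\\
\begin{cases}
\text{no restriction on }M&\text{if }d=2,\\
\int_{1}^{\infty}(\ln M(r))^{-1}\,dr=\infty&\text{if }d=3,\\
\int_{1}^{\infty}M^{-\frac{d-3}{2d-4}}(r)\,dr=\infty&\text{if }d\geq4,
\end{cases}\label{C3}\\
\int_{1}^{\infty}r^{d-1}M^{-\frac{d-1}{2}}(r)\,dr=\infty.\label{C4}
\end{gather}

\begin{theorem}\label{th-uniq}
For any $T$ and any data, equation \eqref{eq} has on $(0,T)$ at most one

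(i) $\cL_{2}$-solution, if \eqref{C1} holds;

(ii) $\cL_{2}$-solution, if it is of type {\rm(N)} and \eqref{C2} holds;

(iii) $W^{1}_{2}$-solution, if it is of type {\rm(S)} and \eqref{C3} holds;

(iv) $\cL_{2}$-solution, if it is of type {\rm(S)} and \eqref{C4} holds.
\end{theorem}

\begin{theorem}\label{th-sharp}
In each of the following cases there are $T>0$ and an equation
\eqref{model} with symmetric $a$, satisfying Assumption \ref{ass} with
$\delta=1$, which has a nonzero solution $u$ on $(0,T)$ with $u_{0}=0$.

(i) Condition \eqref{C1} fails. Here $u\in\bW^{1}_{2}(T)$ and
$0\leq u\leq1$. There is one Wiener process, $\sigma_{t}\in C^{\infty}_{0}$
is divergence free, and $a=I+\alpha$.

(ii) Condition \eqref{C2} fails. Here $u\in\bW^{1}_{2}(T)$,
$0\leq u\leq1$, and $a,\sigma$ are nonrandom. One can have either
$\sigma=0$ or $a=I+\alpha$.

(iii) Condition \eqref{C3} fails. Here $u\in\bW^{1}_{2}(T)$, $\sigma=0$,
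and $a=a(x)$ is a scalar multiple of $I$.

(iv) $M(r)=3(1+r)^{p}$ with $p>2d/(d-1)$. Here $u\in\bL_{2}(T)$,
$\sigma=0$, and $a=a(x)$ is infinitely differentiable.
\end{theorem}

Thus \eqref{C1}, \eqref{C2}, and \eqref{C3} are necessary and sufficient.
Condition \eqref{C4} is shown to be exact only among powers of $r$; we do
not know the exact test in that case.

\begin{corollary}\label{cor}
(i) In the situation of Theorem \ref{th-exist} (ii) let $a$ be symmetric.
Then the solution of \eqref{ell} is unique in $W^{1}_{2}$ under
\eqref{C3}, and in $\cL_{2}\cap W^{1}_{2,\loc}$ under \eqref{C4}.

(ii) The set $C^{\infty}_{0}$ is dense in the energy space
$\cH=\{u\in W^{1}_{2}:(aDu,Du)<\infty\}$ for every measurable symmetric
$a$ with $I\leq a(x)\leq M(|x|)I$ if and only if \eqref{C3} holds.

(iii) If $a$ is smooth and symmetric, $I\leq a(x)\leq M(|x|)I$, and
\eqref{C4} holds, then $D_{i}a^{ij}D_{j}$ is essentially self-adjoint on
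$C^{\infty}_{0}$. This applies to $M(r)=N(1+r)^{p}$ with
$p\leq2d/(d-1)$, and the conclusion can fail for every larger $p$.
\end{corollary}

\section{Cut-off functions and a Liouville type lemma}\label{tools}

A {\em cut-off function\/} is a Lipschitz function
$\eta:\bR^{d}\to[0,1]$ with compact support. If it is radial, $\eta'$ is
its derivative with respect to $r=|x|$. Up to the end of Section
\ref{uniq}, unless stated otherwise, $N$ denotes constants depending only
on $d,\delta,K$.

\begin{remark}\label{wlog}
Condition \eqref{C1} survives the replacement of $M$ by $M\vee M_{1}$ with
$M_{1}(r)=1+r$. Conditions \eqref{C2}--\eqref{C4} survive it with
$M_{1}(r)=(1+r)^{2}$. Indeed, nothing changes if $M\geq M_{1}$ for large
$r$. Otherwise $M\vee M_{1}\leq M_{1}(R)$ on $(R/2,R)$ for some
arbitrarily large $R$, and the contributions of these intervals to the new
integral are bounded away from zero.
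\end{remark}

If $F$ satisfies \eqref{osc}, let $\bar F$ be its convolution with a fixed
probability density of class $C^{\infty}_{0}(B_{1})$, and put
$\tilde F=F-\bar F$. Then
\begin{equation}\label{split}
|\tilde F|+|D\bar F|\leq N,\qquad |F|+|\bar F|\leq N(1+|x|).
\end{equation}
For $v\in W^{1}_{2,\loc}$ and compactly supported $\phi\in W^{1}_{2}$ set
$$
Q_{t}(v,\phi)=(a_{t}Dv+\gb_{t}v,D\phi)-(b_{t}\cdot Dv-\lambda v,\phi).
$$

\begin{lemma}\label{drift}
Let $v\in W^{1}_{2,\loc}$ and let $\eta$ be a cut-off function.

(i) If $F$ satisfies \eqref{osc} and $\varepsilon\in(0,1]$, then
$$
|(F\cdot Dv,\eta^{2}v)|\leq\varepsilon\|\eta Dv\|^{2}
+N\varepsilon^{-1}\|\eta v\|^{2}+N\|(1+|x|)vD\eta\|^{2}.
$$

(ii) If $a$ is symmetric, $M(r)\geq(1+r)^{2}$, and $\lambda$ is large
enough depending on $d,\delta,K$, then
$$
Q_{t}(v,\eta^{2}v)\geq\tfrac{\delta}{4}\|\eta Dv\|^{2}+\|\eta v\|^{2}
-N\int M(|x|)v^{2}|D\eta|^{2}\,dx .
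$$
\end{lemma}

Proof. Integration by parts gives
$$
(F\cdot Dv,\eta^{2}v)=(\tilde F\cdot\eta Dv,\eta v)
-\tfrac12(v^{2},\eta^{2}\dv\bar F+2\eta\bar F\cdot D\eta),
$$
and (i) follows from \eqref{split}. For symmetric $a$, Cauchy's inequality
for the form $a$ yields
$$
aDv\cdot D(\eta^{2}v)\geq\tfrac12\eta^{2}aDv\cdot Dv-2Mv^{2}|D\eta|^{2}.
$$
The first-order terms in $Q_{t}(v,\eta^{2}v)$ add up to
$((\gb-b)\cdot Dv,\eta^{2}v)+2(\eta\gb\cdot D\eta,v^{2})$. They are
estimated by (i) and \eqref{split}. The lemma is proved.

\begin{lemma}\label{radial}
Let $\mu\geq0$ be a measurable function on $(0,\infty)$, $n\geq1$, and
$\int_{n}^{\infty}\mu^{-1}dr=\infty$, where $1/0=\infty$. Then the infimum
of $\int\mu|\eta'|^{2}dr$ over radial cut-off functions equal to $1$ on
$B_{n}$ is zero. The hypothesis holds if $\mu=M_{1}m$, where $m\geq0$ is
integrable, $M_{1}>0$, and $\int_{n}^{\infty}M_{1}^{-1/2}dr=\infty$.
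\end{lemma}

Proof. Take $\eta'=-Z^{-1}(\mu+\varepsilon)^{-1}I_{(n,R)}$ with
$Z=\int_{n}^{R}(\mu+\varepsilon)^{-1}dr$. Then
$\int\mu|\eta'|^{2}dr\leq1/Z$, and $Z\to\infty$ as
$\varepsilon\downarrow0$, $R\uparrow\infty$. The last assertion follows
from Cauchy's inequality. The lemma is proved.

We also need standard inequalities on the spheres $S_{r}=\partial B_{r}$,
$r\geq1$. For $z\in W^{1}_{2}(S_{r})$ and $q=\|z\|^{2}_{W^{1}_{2}(S_{r})}$,
with $N=N(d)$,
\begin{equation}\label{FK}
\int_{S_{r}}z^{2}\,dS\leq N\,|\{z\ne0\}|^{2/(d-1)}q,
\end{equation}
where $|\{z\neq0\}|$ is the surface measure, and
\begin{equation}\label{Sob}
\|z\|^{2}_{\cL_{p}(S_{r})}\leq
\begin{cases}
Nq&\text{if }d=2,\ p=\infty,\\
Npq&\text{if }d=3,\ 2\leq p<\infty,\\
Nq&\text{if }d\geq4,\ p=2(d-1)/(d-3).
\end{cases}
\end{equation}
Inequality \eqref{FK} follows from Nash's inequality on $S_{1}$, scaling,
and Cauchy's inequality. Inequalities \eqref{Sob} follow from their
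versions in $\bR^{d-1}$ by a partition of unity at unit scale.

\begin{lemma}\label{liouville}
Let $U\in W^{1}_{2,\loc}$ and $U_{k}=(U-k)_{+}$. Suppose that for a
constant $N_{0}$, all $k\geq0$, and all radial cut-off functions
\begin{equation}\label{cacc}
\int\eta^{2}(U_{k}^{2}+|DU_{k}|^{2})\,dx\leq
N_{0}\int M(|x|)U_{k}^{2}|D\eta|^{2}\,dx .
\end{equation}
Then $U\leq0$ in each of the following cases:

(a) $U\in\cL_{2}$ and \eqref{C4} holds;

(b) $U\in W^{1}_{2}$ and \eqref{C3} holds.
\end{lemma}

Proof. (a) Here $N=N(d,N_{0})$. Fix $k>0$ and $R\geq1$. We first show that
for some $\varepsilon=\varepsilon(d,N_{0})>0$
\begin{equation}\label{mv}
\int_{B_{2R}\setminus B_{R}}U_{+}^{2}\,dx\leq\varepsilon Y,\quad
Y:=k^{2}R^{d}M^{-\frac{d-1}{2}}(2R),
\end{equation}
implies that $U\leq k$ in $B_{R}$.

Put $k_{n}=k(1-2^{-n})$ and $m_{n}(r)=\int_{S_{r}}U^{2}_{k_{n}}dS$. We
construct sets $G_{n}\subset(R,2R)$ of measure $R(1+2^{-n})/2$, starting
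with $G_{0}=(R,2R)$, and write $Y_{n}=\int_{G_{n}}m_{n}\,dr$. Given
$G_{n}$, choose $r_{n}>R$ so that $H_{n}=G_{n}\cap(r_{n},\infty)$ has
measure $2^{-n-3}R$. With $\eta(x)=|H_{n}\cap(|x|,\infty)|/|H_{n}|$,
inequality \eqref{cacc} gives
\begin{equation}\label{step}
\int_{B_{r_{n}}}(U^{2}_{k_{n}}+|DU_{k_{n}}|^{2})\,dx\leq N4^{n}M(2R)R^{-2}Y_{n}.
\end{equation}
By Chebyshev's inequality there is a set
$G_{n+1}\subset G_{n}\setminus H_{n}$ of the required measure on which
$m_{n}\leq2^{n+3}Y_{n}/R$. For $r\in G_{n+1}$ the area of
$S_{r}\cap\{U>k_{n+1}\}$ is at most
$$
4^{n+1}k^{-2}m_{n}(r)\leq N8^{n}Y_{n}/(k^{2}R).
$$
Apply \eqref{FK} to $U_{k_{n+1}}$, integrate over $G_{n+1}$, and use
\eqref{step}. With $\gamma=2/(d-1)$, $B=4\cdot8^{\gamma}$, and
$y_{n}=Y_{n}/Y$, the result is
$$
y_{n+1}\leq NB^{n}y_{n}^{1+\gamma}.
$$
If $y_{0}\leq\varepsilon$ and $N\varepsilon^{\gamma}\leq B^{-1/\gamma}$,
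then $y_{n}\leq y_{0}B^{-n/\gamma}\leq y_{0}8^{-n}$ by induction. Now
\eqref{step} shows that $U_{k}=0$ in $B_{R}$, as claimed.

If $U>k$ on a set of positive measure, then \eqref{mv} fails for all large
$R$. Summing over $R=2^{j}$ and using $U\in\cL_{2}$, we get
$\sum_{j}2^{jd}M^{-(d-1)/2}(2^{j+1})<\infty$. Since $M$ is nondecreasing,
this contradicts \eqref{C4}.

(b) Fix $k>0$ and let $N=N(d,k)$. Put
$$
m(r)=\int_{S_{r}}U_{k}^{2}\,dS,\qquad q(r)=\int_{S_{r}}(U^{2}+|DU|^{2})\,dS,
$$
so that $q$ is integrable. By \eqref{cacc} and Lemma \ref{radial} it
suffices to prove that $\int_{n}^{\infty}(Mm)^{-1}dr=\infty$ for all
$n\geq1$.

If $d=2$, then by \eqref{Sob} $m(r)=0$ whenever $q(r)$ is small enough,
which happens on a set of infinite measure. In the other cases we use
$m\leq k^{2-p}\int_{S_{r}}|U|^{p}\,dS$.

If $d=3$, then $m\leq k^{2}(Npq)^{p/2}$. Take $p=2\ln M(r)$. We see that
$Mm\leq k^{2}$ on the set $G=\{r\geq1:2Nq\ln M\leq e^{-1}\}$. This set has
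infinite measure because
$$
\infty=\int_{1}^{\infty}\frac{dr}{\ln M}\leq|G|+2eN\int_{1}^{\infty}q\,dr .
$$

If $d\geq4$, then $m\leq Nq^{\gamma}$ with $\gamma=(d-1)/(d-3)$. For
$\theta=1/(1+\gamma)=(d-3)/(2d-4)$, H\"older's inequality gives
$$
\infty=\int_{n}^{\infty}M^{-\theta}dr\leq
\Big(\int_{n}^{\infty}\frac{dr}{Mq^{\gamma}}\Big)^{\theta}
\Big(\int_{n}^{\infty}q\,dr\Big)^{1-\theta}
$$
(the claim being obvious if $q$ vanishes on a subset of $(n,\infty)$ of
positive measure). The lemma is proved.

\section{Proof of Theorem \ref{th-exist}}\label{exist}

In $B_{n}$ the coefficients are bounded. By the variational theory
\cite{KR}, equation \eqref{eq} in $B_{n}$ with zero boundary condition and
initial data $u_{0}I_{B_{n}}$ has a solution $u^{n}$. Extended by zero, it
belongs to $\bW^{1}_{2}(T)$ for every $T<\infty$. It\^o's formula for
$\|u^{n}_{t}\|^{2}$ gives $0\leq E\|u_{0}\|^{2}+E\int_{0}^{T}J_{t}\,dt$,
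where, with $u=u^{n}_{t}$,
\begin{multline*}
J_{t}=-2((a-\alpha)Du,Du)+2((b-\gb+h)\cdot Du,u)-2((c+\lambda)u,u)\\
-2(\hat f^{i},D_{i}u)+2(f^{0},u)+\|\nu u+g\|^{2}.
\end{multline*}
Use Lemma \ref{drift} (i) with $\eta=1$ on $B_{n+1}$, so that its last term
vanishes. For $\lambda\geq\lambda_{0}(d,\delta,K)$ we obtain
$$
J_{t}\leq-\delta\|Du\|^{2}-\|u\sqrt{\lambda+c}\|^{2}
+N\Big(\sum_{i=1}^{d}\|\hat f^{i}\|^{2}+\|g\|^{2}+\lambda^{-1}\|f^{0}\|^{2}\Big).
$$
Hence $u^{n}$ satisfies \eqref{est}. A subsequence converges weakly in
$\bW^{1}_{2}$, and its limit $u$ satisfies \eqref{est} by lower
semicontinuity. For fixed $\phi$ and large $n$, identity \eqref{weak} holds
for $u^{n}$. Each of its terms containing the solution is a bounded linear
map from $\bW^{1}_{2}$ to $\cL_{2}(\Omega\times(0,T))$. Therefore
\eqref{weak} holds for $u$, which proves (i).

The same computation shows that the bilinear form of $\lambda-L$ is
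coercive on the closure of $C^{\infty}_{0}(B_{n})$ in $W^{1}_{2}$. The
Lax--Milgram theorem gives solutions of \eqref{ell} in $B_{n}$ with the
stated estimate, and a weak limit of them is the function required in
(ii). The theorem is proved.

\section{Proof of Theorem \ref{th-uniq}}\label{uniq}

Let $u$ be a solution with $f^{j}=g=0$. Let $\Psi\in C^{2}(\bR)$ have a
bounded second derivative, and let $\phi$ be Lipschitz with compact
support. Then
\begin{equation}\label{ito}
d(\Psi(u_{t}),\phi)=I_{t}\,dt+(\Psi'(u_{t})\Lambda^{k}_{t}u_{t},\phi)\,dw^{k}_{t},
\end{equation}
where, with the index $t$ dropped,
\begin{multline*}
I=-\big(\Psi''(u)\phi,\,(a-\alpha)Du\cdot Du+u(\gb-h)\cdot Du
-\tfrac12|\nu|_{\ell_{2}}^{2}u^{2}\big)\\
-\big(\Psi'(u)(aDu+\gb u),D\phi\big)
+\big(\Psi'(u)\phi,\,b\cdot Du-(c+\lambda)u\big).
\end{multline*}
This is the standard It\^o formula for SPDEs (see \cite{Kr3}). It is
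obtained by mollifying $u$ in $x$, applying the one-dimensional formula,
integrating against $\phi$, and passing to the limit. Only the values of
the coefficients near the support of $\phi$ are involved.

From now on $u$ is the difference of two solutions, so that also
$u_{0}=0$. We may take $\lambda$ as large as we like. Fix $l>0$ and put
$$
\tau=T\wedge\inf\Big\{t:\int_{0}^{t}\|u_{s}\|^{2}\,ds\geq l\Big\},
$$
with the $W^{1}_{2}$-norm in place of $\|\cdot\|$ in case (iii). Almost
surely $\tau=T$ for large $l$, so it suffices to prove that $u_{t}=0$ for
$t\leq\tau$.

\begin{lemma}\label{mean}
For large $\lambda$ and any cut-off function $\eta$,
$$
E\int_{0}^{\tau}(\|\eta u_{t}\|^{2}+\|\eta Du_{t}\|^{2})\,dt\leq
NE\int_{0}^{\tau}\|(M(|x|)+1+|x|)u_{t}D\eta\|^{2}\,dt.
$$
In particular, $E\int_{0}^{\tau}\|u_{t}\|^{2}_{W^{1}_{2}(B_{R})}dt<\infty$
for all $R$.
\end{lemma}

Proof. For $\Psi(z)=z^{2}$ and $\phi=\eta^{2}$ we have
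\begin{multline}\label{Isq}
I\leq-2\delta\|\eta Du\|^{2}+2((b-\gb+h)\cdot Du,\eta^{2}u)
+(K^{2}-2\lambda)\|\eta u\|^{2}\\
-4(\eta u(aDu+\gb u),D\eta).
\end{multline}
By Lemma \ref{drift} (i), \eqref{split}, and Cauchy's inequality,
$$
I\leq-\delta\|\eta Du\|^{2}-\|\eta u\|^{2}+N\|(M+1+|x|)uD\eta\|^{2}.
$$
Now localize the stochastic integral in \eqref{ito}, take expectations,
and use monotone convergence. The lemma is proved.

\medskip
{\bf Proof of (i)}. By Remark \ref{wlog} we may assume that
$M(r)\geq1+r$. The function
$m(r)=E\int_{0}^{\tau}\int_{S_{r}}u_{t}^{2}\,dS\,dt$ is integrable. By
Lemma \ref{mean}, and Lemma \ref{radial} with $M_{1}=M^{2}$, we get $u=0$
in every $B_{n}$ for $t\leq\tau$.

\begin{remark}
As for the drift in \cite{Kr1}, information on the oscillation can replace
information on the size. Assertion (i) remains true if instead of
\eqref{C1} we assume that $|a_{t}(0)|\leq K$ and
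$|a_{t}(x)-a_{t}(y)|\leq K(1+|x|)$ for $|x-y|\leq1$. This covers linearly
growing $\sigma$ satisfying \eqref{osc}, with bounded $a-\alpha$. Indeed,
now $a=\bar a+\tilde a$, where $|\tilde a|+|D\bar a|\leq N(1+|x|)$ and
$|\bar a|\leq N(1+|x|)^{2}$. Take $\eta(x)=\zeta(x/n)$ with a fixed smooth
cut-off function $\zeta$ equal to $1$ on $B_{1}$. Estimate the part of
\eqref{Isq} containing $\tilde a$ as before, and write the part containing
$\bar a$ as $(u^{2},D_{j}(\bar a^{ij}D_{i}\eta^{2}))$. All error terms are
then at most $N\int_{|x|\geq n}u^{2}\,dx$, and one lets $n\to\infty$.
\end{remark}

In the remaining cases the equation is of type (N), and we assume that
$M(r)\geq(1+r)^{2}$. Put
$$
v_{t}(x)=E|u_{t}(x)|I_{0<t\leq\tau},\qquad t\in\bR.
$$
By the choice of $\tau$ and Lemma \ref{mean}, $v\in\cL_{2}(\bR,\cL_{2})$
and $v\in\cL_{2}(\bR,W^{1}_{2}(B_{R}))$ for all $R$. Moreover,
$Dv_{t}=E\,D|u_{t}|I_{0<t\leq\tau}$. In case (iii) we have
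$v\in\cL_{2}(\bR,W^{1}_{2})$.

\begin{lemma}\label{kato}
For nonnegative $\kappa\in C^{1}(\bR)$ and nonnegative
$\phi\in W^{1}_{2}$ with compact support,
\begin{equation}\label{sub}
\int_{\bR}\big[\kappa_{t}Q_{t}(v_{t},\phi)-\kappa'_{t}(v_{t},\phi)\big]dt\leq0 .
\end{equation}
\end{lemma}

Proof. We may assume that $\phi\in C^{\infty}_{0}$. Take
$\Psi(z)=(z^{2}+\varepsilon^{2})^{1/2}-\varepsilon$ in \eqref{ito}. Up to
time $\tau$ the stochastic integral is a square integrable martingale by
Lemma \ref{mean}. Hence
$$
0\leq E\kappa_{\tau}(\Psi(u_{\tau}),\phi)
=E\int_{0}^{\tau}\big[\kappa'_{t}(\Psi(u_{t}),\phi)+\kappa_{t}I_{t}\big]dt .
$$
Drop the nonpositive terms of $I$ containing $a-\alpha$ and $c$, and let
$\varepsilon\downarrow0$. We have $|z|\Psi''(z)\leq1$ and
$z\Psi''(z)\to0$ for every $z$, so the other terms with $\Psi''$ disappear
by dominated convergence. Since $\Psi'\to\operatorname{sign}$ boundedly,
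$$
0\leq E\int_{0}^{\tau}\big[\kappa'_{t}(|u_{t}|,\phi)
-\kappa_{t}Q_{t}(|u_{t}|,\phi)\big]dt .
$$
This is \eqref{sub}, because the coefficients of $Q_{t}$ are nonrandom.
The lemma is proved.

\medskip
{\bf Proof of (ii)}. Let $\varrho_{\varepsilon}$ be even mollifying
kernels on $\bR$, and let $v^{\varepsilon}=\varrho_{\varepsilon}*v$ be the
convolution in $t$. In \eqref{sub} take
$\kappa_{t}=\varrho_{\varepsilon}(t-s)$ and
$\phi=\eta^{2}v^{\varepsilon}_{s}$, and integrate over $s\in\bR$. The term
with $\kappa'$ gives
$\int(\partial_{s}v^{\varepsilon}_{s},\eta^{2}v^{\varepsilon}_{s})\,ds=0$.
Letting $\varepsilon\downarrow0$, we get
$\int Q_{t}(v_{t},\eta^{2}v_{t})\,dt\leq0$. By Lemma \ref{drift} (ii),
$$
\int_{\bR}\|\eta v_{t}\|^{2}\,dt\leq N\int_{\bR}\int M(|x|)v_{t}^{2}|D\eta|^{2}\,dx\,dt .
$$
Lemma \ref{radial} with $M_{1}=M$ now shows that $v=0$.

\medskip
{\bf Proof of (iii) and (iv)}. Now $Q_{t}=Q$ is independent of $t$. Put
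$V=\int v_{t}\,dt$. Then $V\geq0$ and $V\in\cL_{2}\cap W^{1}_{2,\loc}$,
and $V\in W^{1}_{2}$ in case (iii). By \eqref{sub} with $\kappa=1$, we
have $Q(V,\phi)\leq0$ for $\phi\geq0$.

Let $Q^{0}$ be the form obtained from $Q$ by replacing $(\gb,b)$ with
$(0,b+\bar\gb)$. Then
$$
Q(V,\phi)=Q^{0}(V,\phi)+(\tilde\gb V,D\phi)-(V\dv\bar\gb,\phi).
$$
By \eqref{split} and Theorem \ref{th-exist} (ii), for large $\lambda$
there is $z\in W^{1}_{2}$ such that
$$
Q^{0}(z,\phi)=-(\tilde\gb V,D\phi)+(V\dv\bar\gb,\phi)\quad\text{for all }\phi,
\qquad\lambda\|z\|^{2}\leq N\|V\|^{2}.
$$
The function $U=V-z$ satisfies $Q^{0}(U,\phi)\leq0$ for $\phi\geq0$. Hence,
for $k\geq0$,
$$
Q^{0}(U_{k},\eta^{2}U_{k})=Q^{0}(U,\eta^{2}U_{k})-\lambda k(\eta^{2},U_{k})\leq0 .
$$
By Lemma \ref{drift} (ii) this implies \eqref{cacc}, and Lemma
\ref{liouville} gives $U\leq0$. Thus $0\leq V\leq z$ and
$\lambda\|V\|^{2}\leq N\|V\|^{2}$. For $\lambda>N$ we conclude that $V=0$.
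The theorem is proved.

\section{Proof of Theorem \ref{th-sharp} and Corollary \ref{cor}}\label{sharp}

In the first two examples a bump is brought in from infinity. Put
$\psi(x)=(1-|x|^{2})_{+}^{4}$. It is of class $C^{3}$, and
$\Delta\psi\geq0$ near $S_{1}$. Hence for some $\mu=\mu(d)$
\begin{equation}\label{psi}
\Delta\psi\geq-\mu\psi .
\end{equation}
By $e_{1}$ we denote the first basis vector.

\begin{lemma}\label{entrance}
Let the coefficients of \eqref{model} satisfy Assumption \ref{ass} with
$\delta=1$. Let $t_{n}\downarrow0$ and $|x_{n}|\to\infty$, and suppose
that the coefficients are bounded on $\Omega\times[t_{n},T]\times\bR^{d}$
for each $n$. Let $u^{n}$ be the variational solution of \eqref{model} on
$[t_{n},T]$ with $u^{n}_{t_{n}}=\psi(\cdot-x_{n})$, extended by zero to
$t<t_{n}$. Then $0\leq u^{n}\leq1$, and a subsequence converges weakly in
$\bW^{1}_{2}(T)$ to a solution $u$ with $u_{0}=0$ and $0\leq u\leq1$.
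\end{lemma}

Proof. Use \eqref{ito} on $[t_{n},T]$, take expectations, and let
$\phi\uparrow1$ with $\sup|D\phi|\to0$. A convex $\Psi$ vanishing exactly
on $[0,1]$ gives $0\leq u^{n}\leq1$. The choice $\Psi(z)=z^{2}$ gives
$$
E\|u^{n}_{t}\|^{2}+2E\int_{t_{n}}^{t}\|Du^{n}_{s}\|^{2}\,ds\leq\|\psi\|^{2}.
$$
For fixed $\phi\in C^{\infty}_{0}$ and large $n$ we have
$(u^{n}_{t_{n}},\phi)=0$, so $u^{n}$ satisfies \eqref{weak} on $(0,T)$
with $u_{0}=0$. We pass to the limit as in Section \ref{exist}. The lemma
is proved.

\medskip
{\bf Proof of (i)}. Write $w=w^{1}$ and $Jx=(-x^{2},x^{1},0,\dots,0)$. Take
a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,2]$ and to $0$ on
$[3,\infty)$. For $j\geq2$ put $z_{j}=(2j-1)e_{1}$,
$\gamma_{j}=M^{1/2}(2j-4)/3$, and
$$
\sigma^{(j)}(x)=\gamma_{j}\chi(|x-z_{j}|)J(x-z_{j}).
$$
These fields are smooth and divergence free, and
$|\sigma^{(j)}(x)|^{2}\leq M(|x|)$.

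By {\em making the $j$th turn\/} from a stopping time $s$ we mean setting
$\sigma_{t}=\sigma^{(j)}$ from $s$ until the first time when
$\gamma_{j}|w_{t}-w_{s}|=\pi$. During the turn we define
$$
\psi_{t}(x)=\psi\big(e^{\gamma_{j}(w_{t}-w_{s})J}(x-z_{j})-e_{1}\big).
$$
This function starts as $\psi(\cdot-2je_{1})$ and, whatever the sign of
$w_{t}-w_{s}$, ends as $\psi(\cdot-2(j-1)e_{1})$. It is supported in
$\{|x-z_{j}|\leq2\}$. So, with $\Lambda=\sigma^{i}_{t}D_{i}$, It\^o's
formula gives
\begin{equation}\label{turn}
d\psi_{t}=\tfrac12\Lambda^{2}\psi_{t}\,dt+\Lambda\psi_{t}\,dw_{t}.
\end{equation}

The mean duration of the turn is $\pi^{2}\gamma_{j}^{-2}$. These numbers
are summable because \eqref{C1} fails. Choose $1\leq j_{0}<j_{1}<\dots$
with $\sum_{j>j_{n}}\pi^{2}\gamma_{j}^{-2}\leq4^{-n-2}$, and put
$t_{n}=2^{-n}$, $x_{n}=2j_{n}e_{1}$, $T=1$. On $(t_{n+1},t_{n}]$ make the
turns $j_{n+1},j_{n+1}-1,\dots,j_{n}+1$ one after another, starting at
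$t_{n+1}$. When they are completed, set $\sigma=0$ and keep $\psi_{t}$
fixed until $t_{n}$. If they are not completed by $t_{n}$, abandon them at
that time. For $t>1$ set $\sigma=0$.

This defines a predictable $\sigma$. The matrix
$a=I+\frac12\sigma\otimes\sigma$ satisfies $|a|\leq1+M/2\leq M$ and is
bounded for $t\geq t_{n}$. Let $G$ be the event that all turns are
completed in time. By Chebyshev's inequality
$$
P(G)\geq1-\sum_{n\geq0}4^{-n-2}2^{n+1}=3/4 .
$$

Take $u^{n}$ and $u$ from Lemma \ref{entrance}. Since $\dv\sigma=0$, the
operator $\Lambda$ is skew-symmetric and \eqref{model} reads
$$
du^{n}_{t}=(\Delta u^{n}_{t}+\tfrac12\Lambda^{2}u^{n}_{t})\,dt
+\Lambda u^{n}_{t}\,dw_{t}.
$$
Apply It\^o's formula for the scalar product, together with \eqref{turn},
on an interval $(t_{m+1},t_{m}]$ with $m<n$. All terms containing
$\Lambda$ cancel. By \eqref{psi} and $u^{n}\geq0$,
$$
\frac{d}{dt}(u^{n}_{t},\psi_{t})=(u^{n}_{t},\Delta\psi_{t})
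\geq-\mu(u^{n}_{t},\psi_{t}).
$$
On $G$ the process $\psi_{t}$ is continuous on $(0,1]$ and
$\psi_{t_{n}}=u^{n}_{t_{n}}$. Hence on $G$ we have
$(u^{n}_{t},\psi_{t})\geq e^{-\mu}\|\psi\|^{2}$ for $t\in[t_{n},1]$. By
weak convergence,
$$
EI_{G}\int_{0}^{1}(u_{t},\psi_{t})\,dt\geq\tfrac34e^{-\mu}\|\psi\|^{2}>0,
$$
so $u\ne0$.

\medskip
{\bf Proof of (ii)}. Since \eqref{C2} fails, $M\to\infty$. Take
$r_{0}\geq2$ with $M(r_{0}-1)\geq4$. Put $S(r)=(M(r-1)/2)^{1/2}$ and
$T=\int_{r_{0}}^{\infty}S^{-1}dr<\infty$. Define $\rho_{t}$ for
$0<t\leq T$ by $t=\int_{\rho_{t}}^{\infty}S^{-1}dr$. Then $\rho$ is
locally Lipschitz, $\rho_{0+}=\infty$, and $\rho'_{t}=-S_{t}$ a.e., where
$S_{t}=S(\rho_{t})$.

With $y=x-\rho_{t}e_{1}$ and $\theta=y/|y|$, set
$$
\xi_{t}(x)=\Big(\theta+\frac{S_{t}|y|}{d-1}(e_{1}-\theta^{1}\theta)\Big)I_{0<|y|<1},
\qquad a=I+\xi\otimes\xi,
$$
and put $\xi=0$ for $t>T$. Take either $\sigma=0$ or $\sigma=\sqrt2\,\xi$.
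Where $\xi\ne0$ we have $|a|\leq2+S_{t}^{2}\leq M(\rho_{t}-1)\leq M(|x|)$.

Let $\psi_{t}(x)=\psi(y)$. Its gradient is parallel to $\theta$, and
$\xi\cdot\theta=1$ for $0<|y|<1$. Therefore
$$
aD\psi_{t}=2D\psi_{t}+\frac{S_{t}}{d-1}
\big(e_{1}\,(y\cdot D\psi_{t})-y\,D_{1}\psi_{t}\big).
$$
The divergence of the last bracket is $-(d-1)D_{1}\psi_{t}$, while
$\partial_{t}\psi_{t}=S_{t}D_{1}\psi_{t}$. It follows that
$$
\partial_{t}\psi_{t}+\dv(aD\psi_{t})=2\Delta\psi_{t}\geq-2\mu\psi_{t}.
$$
Apply Lemma \ref{entrance} with any $t_{n}\downarrow0$ and
$x_{n}=\rho_{t_{n}}e_{1}$. Since $a$ is symmetric and $u^{n}\geq0$, we get
$\frac{d}{dt}E(u^{n}_{t},\psi_{t})\geq-2\mu E(u^{n}_{t},\psi_{t})$ for
$t>t_{n}$. Hence
$$
E\int_{0}^{T}(u_{t},\psi_{t})\,dt\geq Te^{-2\mu T}\|\psi\|^{2}>0 .
$$

\medskip
In the last two examples $L=D_{i}a^{ij}(x)D_{j}$, $\sigma=0$, and
$\lambda\geq\lambda_{0}$ is fixed. It suffices to find $U\ne0$ with
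$LU=\lambda U$, where $U\in W^{1}_{2}$ in (iii) and
$U\in\cL_{2}\cap W^{1}_{2,\loc}$ in (iv). Indeed, then $u_{t}\equiv U$
solves \eqref{eq} with $u_{0}=U$ and zero free terms. Theorem
\ref{th-exist} gives another solution with
$E\int_{0}^{\infty}\|u_{t}\|^{2}dt<\infty$. Their difference, multiplied
by $e^{\lambda t}$, is the required solution of \eqref{model} on some
$(0,T)$. We write $x=(s,y)$ with $s\in\bR$, $y\in\bR^{d-1}$.

\medskip
{\bf Proof of (iii)}. Here $d\geq3$. For $j\geq1$ put
$\rho_{j}=M^{-1/4}(j-1)$ if $d=3$ and $\rho_{j}=M^{-1/(2d-4)}(j-1)$ if
$d\geq4$. Put $\kappa_{j}=1/\ln(1/\rho_{j})$ if $d=3$ and
$\kappa_{j}=\rho_{j}^{d-3}$ if $d\geq4$. Since \eqref{C3} fails,
\begin{equation}\label{sums}
\sum_{j}\kappa_{j}<\infty,\qquad\sum_{j}\rho_{j+1}^{1-d}M^{-1}(j)<\infty .
\end{equation}
Let $C_{j}=\{j<s<j+2,\ |y|<\rho_{j}\}$ and $C=\bigcup_{j}C_{j}$. Set
$a=M(|x|)I$ in $C$ and $a=I$ outside $C$. Equip $\cH$ with the scalar
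product $(aDu,Dv)+\lambda(u,v)$; it is a Hilbert space.

Let $\bar u_{j}$ be the average of $u\in\cH$ over $C_{j}$. Poincar\'e's
inequality holds in the cylinders $C_{j}$ with a constant independent of
$j$. The volume of $C_{j}\cap C_{j+1}$ is a constant times
$\rho_{j+1}^{d-1}$. Hence
$$
|\bar u_{j+1}-\bar u_{j}|^{2}\leq N\rho_{j+1}^{1-d}M^{-1}(j)
\int_{C_{j}\cup C_{j+1}}aDu\cdot Du\,dx .
$$
By \eqref{sums} and Cauchy's inequality, $\ell(u)=\lim_{j}\bar u_{j}$
exists and is a bounded linear functional on $\cH$. It vanishes on
$C^{\infty}_{0}$.

To see that $\ell\ne0$, put
$$
\varphi_{j}(y)=1\wedge\big(\kappa_{j}\ln(1/|y|)\big)_{+}\ \text{ if }d=3,\qquad
\varphi_{j}(y)=1\wedge(2-|y|/\rho_{j})_{+}\ \text{ if }d\geq4,
$$
and $\Phi_{j}(x)=\big(1\wedge(2-|s-j-1|)_{+}\big)\varphi_{j}(y)$. Then
$0\leq\Phi_{j}\leq1$, $\Phi_{j}=1$ on $C_{j}$, and
$\|\Phi_{j}\|^{2}_{W^{1}_{2}}\leq N\kappa_{j}$. By \eqref{sums} the
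function $\Phi=\sup_{j}\Phi_{j}$ is in $W^{1}_{2}$. It equals $1$ on $C$,
so $(aD\Phi,D\Phi)=\|D\Phi\|^{2}$. Thus $\Phi\in\cH$ and $\ell(\Phi)=1$.

The element $U\in\cH$ representing $\ell$ is nonzero and orthogonal to
$C^{\infty}_{0}$. The latter means that $LU=\lambda U$.

\medskip
{\bf Proof of (iv)}. Put $m=d-1$ and, for small $\varepsilon>0$,
$$
\beta=(1+3\varepsilon)/m,\qquad\gamma=1+2\beta+2\varepsilon .
$$
Since $p>2+2/m$, we can fix $\varepsilon\in(0,1)$ so that
$\varepsilon<\beta$ and $2+2\beta+2\varepsilon<p$. Below $N$ may depend on
$\varepsilon$. For $s\geq1$ set
$$
z=s^{2\beta}|y|^{2},\quad\Phi=s^{\varepsilon}e^{-z},\quad
Z=s^{\gamma}e^{-z}y,\quad F=(\dv_{y}Z,-\partial_{s}Z).
$$
Then $\dv F=0$ and
\begin{gather*}
F=e^{-z}\big(s^{\gamma}(m-2z),\,-s^{\gamma-1}(\gamma-2\beta z)y\big),\\
D\Phi=e^{-z}\big(s^{\varepsilon-1}(\varepsilon-2\beta z),\,-2s^{\varepsilon+2\beta}y\big),\\
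F\cdot D\Phi=e^{-2z}s^{2\beta+3\varepsilon}\big(m\varepsilon+4(\beta-\varepsilon)z\big)>0 .
\end{gather*}
For $z\leq2s^{\varepsilon}$ we also have
$$
|D\Phi|^{2}\leq Ne^{-2z}s^{2\beta+2\varepsilon}(1+z),\qquad
|F|^{2}\leq Ne^{-2z}s^{2\gamma}(1+z)^{2}.
$$
Hence, if $s_{0}\geq2$ is large, $F\cdot D\Phi\geq2|D\Phi|^{2}$ in the
region $A=\{s\geq s_{0},\ z\leq2s^{\varepsilon}\}$. There the field
$H=F-D\Phi$ satisfies $H\cdot D\Phi\geq\frac12F\cdot D\Phi$ and, after
increasing $s_{0}$ if necessary,
$$
\frac{|H|^{2}}{H\cdot D\Phi}\leq\frac{N|F|^{2}}{F\cdot D\Phi}
\leq Ns^{2+2\beta+2\varepsilon}\leq s^{p}.
$$
Take a smooth $\chi$ with values in $[0,1]$, supported in $A$ and equal to
$1$ on $A'=\{s\geq s_{0}+1,\ z\leq s^{\varepsilon}\}$. Define
$$
a=I+\chi\,\frac{H\otimes H}{H\cdot D\Phi}.
$$
This matrix is smooth and symmetric, and $I\leq a\leq(1+|x|^{p})I$.

Let $\zeta(s)$ be smooth, equal to $0$ for $s\leq s_{0}-1$ and to $1$ for
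$s\geq s_{0}$, and put $\hat\Phi=\zeta\Phi$. The integrals of $\Phi^{2}$
and $|D_{y}\Phi|^{2}$ with respect to $y$ are constant multiples of
$s^{-1-\varepsilon}$ and $s^{-1-\varepsilon+2\beta}$, respectively. So
$\hat\Phi\in\cL_{2}$, but $\hat\Phi\notin W^{1}_{2}$.

The field $R=aD\hat\Phi-\zeta F=D\hat\Phi+\chi H-\zeta F$ vanishes on $A'$
and for $s\leq s_{0}-1$. Elsewhere it is bounded by
$Ns^{N}(1+z)^{N}e^{-z}$, and either $s\leq s_{0}+1$ or
$z>s^{\varepsilon}$. Hence $R\in\cL_{2}$. Also $\zeta'F^{1}\in\cL_{2}$,
and
$$
L\hat\Phi-\lambda\hat\Phi=D_{i}R^{i}+\zeta'F^{1}-\lambda\hat\Phi .
$$
By Theorem \ref{th-exist} (ii) the equation with this right-hand side has
a solution in $W^{1}_{2}$. Subtracting it from $\hat\Phi$, we obtain
$U\in\cL_{2}\cap W^{1}_{2,\loc}$ with $LU=\lambda U$ and
$U\notin W^{1}_{2}$. In particular $U\ne0$. The theorem is proved.

\medskip
{\bf Proof of Corollary \ref{cor}}. (i) The difference $U$ of two solutions
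is a time independent solution of \eqref{eq} with zero free terms. By
Theorem \ref{th-uniq} it coincides with the solution from Theorem
\ref{th-exist} (i) with $u_{0}=U$. That solution is in $\bL_{2}$, so
$U=0$.

(ii) Density fails exactly when some nonzero $U\in\cH$ satisfies
$D_{i}(a^{ij}D_{j}U)=\lambda_{0}U$. By (i) this is impossible under
\eqref{C3}. If \eqref{C3} fails, such $a$ and $U$ were constructed in the
proof of Theorem \ref{th-sharp} (iii).

(iii) A nonpositive symmetric operator is essentially self-adjoint if and
only if a given $\lambda>0$ is not an eigenvalue of its adjoint. Here an
eigenfunction of the adjoint is a nonzero $\cL_{2}$-solution of
$D_{i}(a^{ij}D_{j}U)=\lambda U$, and it is smooth by elliptic regularity.
It remains to use (i) and the proof of Theorem \ref{th-sharp} (iv). The
corollary is proved.

\end{document}
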